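\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\title{The abelian $p$-groups for which the conductors\\ decide the local lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$. For $p=2$, Pagot proved that a $(\Z/2\Z)^3$-action on $k[[z]]$ lifts to characteristic zero as soon as its conductors satisfy Bertin's necessary condition. We show that a finite abelian $p$-group has this property if and only if it is cyclic or of order at most $8$. The main step is a complete solution of the local lifting problem for $\Z/4\Z\times\Z/2\Z$. We also show that all liftable $(\Z/2\Z)^3$-actions lift over one and the same ring. Finally, for $n\geq4$ and for every conductor type, the general $(\Z/2\Z)^n$-action does not lift.
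\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a finite abelian $p$-group of $k$-automorphisms of $k[[z]]$, and write $k[[t]]=k[[z]]^G$. The action \emph{lifts} if it is the reduction of an action on $R[[Z]]$, for some discrete valuation ring $R$ which is a finite extension of $W(k)$.

We write characters additively. The conductor $d(\chi)$ of a character $\chi\neq0$ of $G$ is its upper ramification jump plus one, and $d(0)=0$. If the action lifts, generators of the inertia groups at the branch points of the lift show that \emph{Bertin's condition} \cite{Ber} holds:
\begin{quote}
(B)\quad There is a finite family $(g_b)$ of non-zero elements of $G$ such that $d(\chi)=\#\{b:\chi(g_b)\neq0\}$ for every $\chi$.
\end{quote}

For $G=(\Z/2\Z)^n$, choose a basis $\chi_1,\dots,\chi_n$ of characters, with conductors $d_1\leq\dots\leq d_n$, such that every sum of distinct $\chi_i$ has the conductor of its last term. The tuple $(d_1,\dots,d_n)$ is the \emph{type} of the action; it is written $(m_1+1,\dots,m_n+1)$ in \cite{Pag,Yang}. Condition (B) says that $2^{n-i}$ divides $d_i$ for all $i$. Pagot \cite{Pag} proved that (B) is sufficient for $n=2$ and $n=3$, and expressed the hope that it is sufficient for all $n$. We determine exactly the abelian $p$-groups to which his theorem extends.

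\begin{theorem}
Let $G$ be a finite abelian $p$-group. Every $G$-action on $k[[z]]$ satisfying \textup{(B)} lifts if and only if $G$ is cyclic or $|G|\leq8$.
\end{theorem}

In characteristic $2$ we prove the following more precise statements.

\begin{theorem}
Let $p=2$.
\begin{enumerate}
\item[a.] Every $(\Z/2\Z)^2$-action, and every $(\Z/2\Z)^3$-action with $4\mid d_1$, lifts over the ring $W(k)[2^{1/240}]$.
\item[b.] Let $G=\Z/4\Z\times\Z/2\Z$. Choose a basis $\alpha,\beta$ of characters, of orders $4$ and $2$, with $d(\beta)\leq d(\beta+2\alpha)$ and $d(\alpha)\leq d(\alpha+\beta)$. The action lifts if and only if
\begin{equation}\label{cong}
2\min\bigl(d(\alpha),d(\beta)\bigr)\equiv\min\bigl(d(2\alpha),d(\beta)\bigr)\pmod4 .
\end{equation}
\item[c.] Let $G=(\Z/2\Z)^n$ with $n\geq4$, and fix any type $(d_1,\dots,d_n)$. In the space of Artin--Schreier equations of this type, the liftable actions lie in a closed subset of codimension at least $d_1/8$. In particular, there is no type for which all actions lift.
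\end{enumerate}
\end{theorem}

The construction in \cite{Pag} uses a ring whose ramification grows with the conductors. The point of a is that the ring is fixed; we do not claim that $240$ is optimal. In c we obtain explicit equations satisfied by the liftable actions, but not a complete description of them.

\section{The local lifting problem and Bertin's obstruction}

We refer to \cite{Ob} for a survey. All actions of cyclic groups lift, by Obus--Wewers \cite{OW} and Pop \cite{Pop}; the case of order $p^2$ is due to Green--Matignon \cite{GM}. For metacyclic groups, a recent preprint of Kalita and Ray \cite{KR}, which we do not use, announces that the KGB obstruction of \cite{CGH} (a refinement of Bertin's) is the only one.

For the non-cyclic abelian groups, earlier work concerns $(\Z/p\Z)^n$. Matignon \cite{Mat} showed that some actions of this group lift. Green--Matignon \cite{GM} and Yang \cite{Yang} translated the problem into a condition on the branch loci of lifts of the subcovers of degree $p$. Yang also constructed lifts of type $(4,4,2r)$, and Pagot then settled the case $(\Z/2\Z)^3$. For odd $p$ there are obstructions beyond (B), which come from spaces of logarithmic forms \cite{Pag02,MPT}.

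We borrow several ideas. Splitting a branch point in characteristic $p$ before lifting is Pop's method \cite{Pop}. The clusters of seven points in Section 4, and formula \eqref{ell} for them, come from \cite{Mat} and \cite{Pag}. Lemma 2 is an elementary, truncated form of Fontaine's passage to characteristic $p$ by extraction of $p$-power roots. Lemma 3 is a variant of the Sekiguchi--Suwa equations used in \cite{GM}. Section 6 is a Wronskian argument in the manner of Mason--Stothers; for the role of Moore determinants in this subject see \cite{MPT}.

\section{Tools for the proof}

\subsection{Notation and known facts}

Let $\cO$ be the valuation ring of an algebraic closure of $\mathrm{Frac}\,W(k)$, with maximal ideal $\m$ and $v(p)=1$. We write $R\subset\cO$ for a finite extension of $W(k)$ and $K$ for its fraction field. The Gauss valuation on $K(T)$ is also denoted by $v$. A bar denotes reduction, and $\bar T=t$. A polynomial is \emph{distinguished} if it is monic and reduces to a power of $t$.

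A polynomial in $1/t$ is \emph{standard} if it has no term of degree divisible by $p$. The Galois characters of $k((t))$ of order dividing $p^a$ correspond bijectively to the Witt vectors $(f_1,\dots,f_a)$ of standard polynomials, and the upper jump is $\max_i p^{a-i}\deg f_i$. For a vector which is not standard, the same expression in the pole orders is an upper bound for the jump.

\medskip\noindent\textbf{The different criterion} \cite[3.4]{GM}.
Let $L/K(T)$ be a $G$-extension, unramified at the Gauss valuation, whose residue extension has completion $k((z))/k((t))$ at $t=0$. Let $b(\chi)$ be the number of branch points in $\m$ of the cyclic subextension defined by $\chi$. Then $\sum b(\chi)\geq\sum d(\chi)$. If equality holds, the normalization of $R[[T]]$ is a lift over $R$. Conversely, a lift satisfies $b(\chi)=d(\chi)$ for all $\chi$.

\medskip\noindent\textbf{The local-global principle} \cite[Theorem 3.1]{Ob}.
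A $G$-cover of smooth projective curves lifts if and only if all its local actions lift. We apply this in particular to the Katz--Gabber cover of a local action. This is the cover of $\PP^1$ given by the standard equations, and it is branched only at $t=0$.

\subsection{Families}

The functions $\chi\mapsto[\chi(C)\neq0]$, for $C$ a non-zero cyclic subgroup of $G$, are linearly independent. Hence the number $B$ of terms of a family $(g_b)$ as in (B) depends only on the conductors.

\begin{lemma}
\begin{enumerate}
\item[a.] Consider a family of connected $G$-covers of $\PP^1$, given by Artin--Schreier--Witt equations over a smooth connected $k$-curve or over $k[[u]]$. The genus of a special member is at most that of the geometric generic member. If all members have the same genus $g\geq2$, those which lift form a closed subset of the base.
\item[b.] Consider a $D$-dimensional family of pairwise distinct standard equations. Suppose that the conductors are constant and satisfy \textup{(B)}, and that the genus is at least $2$. If all these actions lift, then $D<B$.
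\end{enumerate}
\end{lemma}

\begin{proof}
Smooth curves of genus $g\geq2$ with a faithful $G$-action form a Deligne--Mumford stack of finite type over $W(k)$. A geometric point of characteristic $p$ lifts if and only if it lies in the closure of the generic fibre. Indeed, this closure commutes with the flat base change $W(k)\to W(k')$. Moreover, on a flat scheme of finite type over $W(k')$, every closed point of the special fibre extends to a point over a finite extension.

a. After a finite extension of the base, the normalization of the relative projective line in the cover has smooth generic fibre. Its special fibres are reduced and birational to the special members. Comparing arithmetic and geometric genus gives the inequality, and gives smoothness in case of equality. In that case the base maps to the stack, and the assertion follows.

b. In characteristic zero, the $G$-covers of $\PP^1$ with $B$ branch points have $B-3$ moduli. So the special fibre of the closure of their locus has dimension at most $B-3$. Two Katz--Gabber covers in our family give isomorphic $G$-curves only if they differ by an automorphism of $\PP^1$ fixing $0$. Hence $D-2\leq B-3$.
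\end{proof}

\subsection{Fourth roots of the branch points}

From here to the end of Section 6, $p=2$. For a monic polynomial $h$, let $\mathcal Nh$ be the monic polynomial whose roots are the squares of those of $h$. It has coefficients in the same ring. If $h=h_0(T^2)+Th_1(T^2)$ has even degree, then $\mathcal Nh=h_0^2-Th_1^2$.

\begin{lemma}
Let $h\in R[T]$ be distinguished of degree $2N$, and let $\lambda\in R$ satisfy $\lambda^2/2\equiv1\bmod\m$. The extension $Y^2=\mathcal N\mathcal Nh$ is unramified at the Gauss valuation if and only if $v(h')\geq\frac12$. In this case $h'/(\lambda h)$ reduces to $\bigl(\sum_{j=1}^Nc_jt^{-j}\bigr)^2$ for some $c_j\in k$, and the residue extension is
$$w^2+w=\sum_{j=1}^N c_j^8\,t^{1-2j}.$$
\end{lemma}

\begin{proof}
Write $\mathcal Nh=g_0(T^2)+Tg_1(T^2)$, so that the equation is $Y^2=g_0^2-Tg_1^2$.

Suppose $v(g_1)<1$, and take $\mu\in R$ with $v(\mu)=v(g_1)$. The substitution $Y=g_0(1+\mu w)$ gives in reduction $w^2=t\psi^2$ with $\psi\neq0$, which is inseparable. If $v(g_1)\geq1$, the substitution $Y=g_0(1+2w)$ gives in reduction $w^2+w=t^{1-2N}\,\overline{(g_1/2)}^{\,2}$.

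Now write $h_1=\sum a_lT^l$. Since $h_0$ is distinguished and $a_l\in\m$, expanding $h_0^2-Th_1^2$ gives $g_1\equiv-\sum a_l^2T^l\bmod2\m$. Also $h'\equiv\sum a_lT^{2l}\bmod2$. The lemma follows.
\end{proof}

For a $(\Z/2\Z)^n$-action, write the standard equation of $\chi$ as $w^2+w=\sum_jc_{\chi,j}^8t^{1-2j}$, and put
$$\eta_\chi=\sum_jc_{\chi,j}t^{-j},\qquad\eta_i=\eta_{\chi_i},\qquad N_i=d_i/2.$$
Then $\eta_\chi$ is additive in $\chi$ and has a pole of order $d(\chi)/2$.

\begin{Prop}
For an even integer $e>0$, consider the following condition.
\begin{quote}
$(C_e)$\quad There are distinguished polynomials $h_g\in k[[\pi]][T]$, for $g\in G\setminus\{0\}$, such that for every $\chi$ the product $h_\chi=\prod_{\chi(g)\neq0}h_g$ has degree $d(\chi)$ and $\pi^{-e/2}h_\chi'/h_\chi$ reduces to $\eta_\chi^2$.
\end{quote}
If $(C_e)$ holds, the action lifts over $W(k)[2^{1/e}]$. If the action lifts, $(C_e)$ holds for some $e$.
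\end{Prop}

\begin{proof}
If $R$ has ramification index $e$, choose a uniformizer $\pi$ with $\pi^e/2\equiv1\bmod\m$. Then $R/2R\simeq k[[\pi]]/(\pi^e)$. The condition on the $h_g$ depends only on their classes modulo $\pi^e$, so it can be transported between $R$ and $k[[\pi]]$.

Assume $(C_e)$, and transport the $h_g$ to $R=W(k)[2^{1/e}]$. Since $\mathcal N$ is multiplicative, the equations $Y_\chi^2=\mathcal N\mathcal Nh_\chi$ define a $G$-extension. It has the required reduction by Lemma 2, and $b(\chi)\leq d(\chi)$. The different criterion applies.

Conversely, lift the Katz--Gabber cover, with a coordinate $T$ lifting $t$. Enlarge $R$, and let $h_g$ have as roots one fourth root of each branch point with inertia group $\langle g\rangle$. The cover is then given by $Y_\chi^2=\mathcal N\mathcal Nh_\chi$, and Lemma 2 gives $(C_e)$.
\end{proof}

\section{The cases $(\Z/2\Z)^2$ and $(\Z/2\Z)^3$}

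We prove Theorem 2.a by checking $(C_{240})$. We treat $n=3$ with $4\mid d_1$. For $n=2$, number the characters $\chi_2,\chi_3$ and take $N_1=0$ and $A_1=1$ below.

Let $e_1,e_2,e_3$ be the basis of $G$ dual to the $\chi_i$. Put $u=\pi^3$ and $\varpi=\pi^{120}$. In this section $v$ is the valuation of an algebraic closure of $k((\pi))$ with $v(u)=1$, so that $v(\varpi)=40$.

\subsection{Geometry of the branch locus}

We use the Eisenstein polynomials $T^m+cu$ for $m$ odd and $T^m+uT+cu$ for $m$ even, with pairwise distinct constants $c\in k^*$. At a root of one of them, its derivative has valuation at most $1$, and each of the others has valuation in $(0,1]$.

Choose $A_1,A_2,A_3$ of degrees $N_1/2$, $N_2-N_1$ and $N_3-N_2$ as follows. Each of $A_2,A_3$ is $1$ or one of these polynomials, and $A_1$ is a product of at most two of them, of degrees prime to $3$. Put $(B_1,B_2,B_3)=(1,A_2,A_2A_3)$. Write $\eta_i=\theta_i(t)/t^{N_i}$ with $\deg\theta_i<N_i$, and expand
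\begin{equation}\label{pf}
\frac{\theta_i(T)}{A_1^2B_i}=\sum_x\left(\frac{a_{i,x}}{(T-x)^2}+\frac{b_{i,x}}{T-x}\right),
\end{equation}
where $x$ runs through the roots of $A_1B_i$. This function reduces to $\eta_i$.

At a root of $B_i$ we have $a_{i,x}=0$ and $v(b_{i,x})\geq-6$. At a root of $A_1$ we have
$$a_{i,x}=\frac{(\theta_i/B_i)(x)}{A_1'(x)^2},\qquad b_{i,x}=\frac{(\theta_i/B_i)'(x)}{A_1'(x)^2}.$$
Thus $v(b_{i,x})\geq-8$, and the numbers $\nu_i=v(a_{i,x})$ satisfy
$$\nu_1\geq\nu_2\geq\nu_3\geq-6,\qquad\nu_1-\nu_2\leq1.$$
Every sum of distinct $a_{i,x}$ has the valuation of its last term. Indeed, $\nu_i>\nu_j$ if $d_i<d_j$, and the $\theta_i(0)$ belonging to the same conductor are $\F_2$-independent.

Let $\Delta$ denote the Moore determinant, that is, the product of the non-zero $\F_2$-linear combinations of its arguments. For a root $x$ of $A_1$, define an additive function $\ell$ on $G$ by
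\begin{equation}\label{ell}
\ell(e_i)=\ell_i=\frac{\pi^{40}\,\Delta(a_{j,x},a_{l,x})}{\Delta(a_{1,x},a_{2,x},a_{3,x})^{1/3}},\qquad\{i,j,l\}=\{1,2,3\}.
\end{equation}
The identity $(a\times a^2)\times(a^2\times a^4)=\det(a,a^2,a^4)\,a^2$ for cross products, with powers taken coordinatewise, gives
$$\Delta(\ell_j,\ell_l)=\varpi a_{i,x}^2 .$$
Moreover $3v(\ell_i)\geq40+3(\nu_2+2\nu_3)-(\nu_1+2\nu_2+4\nu_3)\geq27$.

To each root $x$ we attach a cluster of points labelled by elements of $G$.
\begin{itemize}
\item If $A_1(x)=0$: the points $x+\ell_i+\varpi b_{i,x}^2$ with label $e_i$, and $x+\ell(g)$ with label $g$ for the four other $g\neq0$.
\item If $A_2(x)=0$: the points $x+\varpi b_{2,x}^2$, $x+\varpi b_{3,x}^2$ and $x$, with labels $e_2$, $e_3$ and $e_2+e_3$.
\item If $A_3(x)=0$: the points $x+\varpi b_{3,x}^2$ and $x$, both with label $e_3$.
\end{itemize}
Let $h_g$ be the monic polynomial whose roots are the points with label $g$. Then $\deg h_\chi=d(\chi)$ for all $\chi$.

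\subsection{End of the proof of Theorem 2.a}

We first check the field of definition. If $A_1(x)=0$, the field $k((u))(x)$ has degree prime to $3$ over $k((u))$. So $k((\pi))(x)$ is its totally ramified cubic extension, in which all its elements become cubes. Choose the cube root in \eqref{ell} for one $x$ in each conjugacy class over $k((\pi))$, and transport it by conjugation. All the $x$ are separable over $k((\pi))$, and all our points have positive valuation. Hence the $h_g$ are distinguished polynomials over $k[[\pi]]$.

By additivity it suffices to compute $h_\chi'/h_\chi$ for $\chi=\chi_i$. For a root $x$ of $A_1$, put $S=T-x$. Then
$$\prod_{\chi_i(g)\neq0}(S-\ell(g))=S^4+(\ell_j^2+\ell_j\ell_l+\ell_l^2)S^2+\varpi a_{i,x}^2S+\prod_{\chi_i(g)\neq0}\ell(g).$$
The logarithmic derivative of this polynomial is $\varpi a_{i,x}^2S^{-4}$, up to a relative error of valuation at least $18$. Moving the point with label $e_i$ by $\epsilon=\varpi b_{i,x}^2$ adds
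$$\frac{\epsilon}{(S-\ell_i)(S-\ell_i-\epsilon)}.$$
As $v(\epsilon)\geq24$, this is $\varpi b_{i,x}^2S^{-2}$ with the same relative precision. The other clusters contribute only a term of this last kind, with $\ell_i=0$.

The elements $a_{i,x}^2$ and $b_{i,x}^2$ have valuation at least $-16$. Therefore $h_{\chi_i}'/(\varpi h_{\chi_i})$ differs from the square of \eqref{pf} by a function of Gauss valuation at least $2$. It thus reduces to $\eta_i^2$. This proves $(C_{240})$, and Proposition 1 concludes. \qed

\section{The case $\Z/4\Z\times\Z/2\Z$}

Take $\alpha,\beta$ as in Theorem 2.b. In this section the \emph{type} of the action is
$$(d_1,d_2,d_3)=\bigl(d(2\alpha),d(\alpha),d(\beta)\bigr).$$
The integers $d_1,d_3$ are even, and either $d_2=2d_1-1$, or $d_2$ is even and $d_2\geq2d_1$. The inequality $d(\chi+\chi')\leq\max(d(\chi),d(\chi'))$ and the choice of the basis give
$$d(\beta+2\alpha)=\max(d_1,d_3),\qquad d(\alpha+\beta)=\max(d_2,d_3).$$
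The difference of the two sides of \eqref{cong} is therefore
$$2\bigl(d(\alpha)+d(\beta)-d(\alpha+\beta)\bigr)-\bigl(d(2\alpha)+d(\beta)-d(\beta+2\alpha)\bigr).$$
Under (B), a term $g_b$ contributes $4$ to this expression if $\alpha(g_b)=\beta(g_b)\neq0$, and $0$ otherwise. So (B) implies \eqref{cong}, and it remains to show that \eqref{cong} implies lifting.

\subsection{Reduction to six types}

\begin{Prop}
Over any algebraically closed field of characteristic $2$, every action of one of the following types lifts:
$$(2,3,4),\quad(4,7,4),\quad(4,8,4),\quad(4,7,6),\quad(4,8,6),\quad(4,8,8).$$
\end{Prop}

We first deduce Theorem 2.b. Assume \eqref{cong}. We write the type as a sum of triples $(d_1^j,d_2^j,d_3^j)$, for $0\leq j\leq r$, as follows.
\begin{itemize}
\item If $d_3\leq d_1$, then $4\mid d_3$. Use copies of $(4,8,4)$, $(2,4,0)$ and $(0,2,0)$. If $d_2$ is odd, one $(4,8,4)$ is replaced by $(4,7,4)$.
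\item If $d_1<d_3\leq d_2$, then $4\mid d_1$. When $d_3\leq2d_1$, use $d_1/4$ triples among $(4,8,4)$, $(4,8,6)$, $(4,8,8)$, and copies of $(0,2,0)$. If $d_2$ is odd, one of these $d_1/4$ triples is not $(4,8,8)$, and we lower its middle entry to $7$. When $d_3>2d_1$, use $(4,8,8)$, $(0,2,2)$ and $(0,2,0)$.
\item If $d_2<d_3$ and $d_2$ is even, then $4\mid d_1$. Use $(4,8,8)$, $(0,2,2)$ and $(0,0,2)$.
\item If $d_2<d_3$ and $d_2$ is odd, then $d_1\equiv2\bmod4$. Use one $(2,3,4)$, and copies of $(4,8,8)$ and $(0,0,2)$.
\end{itemize}
In every case
\begin{equation}\label{max}
\sum_j\max(d_i^j,d_3^j)=\max(d_i,d_3)\qquad(i=1,2).
\end{equation}
Number the triples so that the one with $j=0$ is in Proposition 2 and all the others have even entries.

Let $\alpha$ be given by the standard Witt vector $(f_1,f_2)$ and $\beta$ by $f_3$. Write $f_i=P_i(t)/t^{d_i-1}$, and deform $f_i$ over $k[[u]]$ to
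$$\frac{P_i(t)}{t^{d_i^0-1}\prod_{j\geq1}(t-u^j)^{d_i^j}}.$$
At the $j$-th pole of the geometric generic member, the conductors of $2\alpha,\alpha,\beta$ are at most $d_1^j,d_2^j,d_3^j$. For $j=0$ this follows directly from the pole orders. For $j\geq1$ the pole orders bound the jumps by the even numbers $d_i^j$. A positive bound is not attained, because the jump of a ramified quadratic character is odd, and the jump of $\alpha$ is either odd or twice that of $2\alpha$.

By \eqref{max}, the total conductor of each character on the generic member is at most its conductor on the special member. Lemma 1.a and the Riemann--Hurwitz formula force equality everywhere. Hence each local action of the generic member is cyclic, or has group $(\Z/2\Z)^2$, or has one of the six types. These lift by \cite{GM}, Theorem 2.a and Proposition 2 respectively. So the generic member lifts, and by Lemma 1.a so does the given action.

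\subsection{Construction of the covers}

\subsubsection{Aim}

To prove Proposition 2, we lift $\alpha$ in an explicit family. We then lift $\beta$ so that its branch locus contains prescribed branch points of $\alpha$. This imposes the leading coefficient of the equation of $\beta$, and nothing else. We shall check that the imposed coefficient varies in the family.

Fix $i\in\cO$ with $i^2=-1$, and put $\lambda=1-i$ and $\varrho=\lambda^2=-2i$. We write $x\approx y$ if $x/y\equiv1\bmod\m$; this relation ignores signs and powers of $i$. Choose the uniformizer $t$ so that $f_1=t^{1-d_1}$.

\subsubsection{The cover of degree four}

\begin{lemma}
Let $A$ be distinguished of degree $d_1/2$, and let $F=A^2+4T$. Let $Z\in R[T]$ satisfy
$$ZA(A^2+\varrho T)=C^2(1+4E),\qquad C\in K(T)^*,\quad v(E)\geq0.$$
Then $Y^4=FZ^2$ is unramified at the Gauss valuation, and its residue extension is that of the Witt vector $(t^{1-d_1},\bar E)$.
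\end{lemma}

\begin{proof}
Write $\sqrt F=A(1+2w)$. Then $w^2+w=b$, where $b=T/A^2$. We have
$$(1+2w)(1+\varrho b)=(1+\lambda w)^2-4iwb.$$
Hence, modulo squares, $Z\sqrt F$ equals $(1+4E)\bigl(1-4iwb/(1+\lambda w)^2\bigr)$. The second quadratic step therefore reduces to $w_2^2+w_2=\bar w\bar b+\bar E$, which is the required Witt equation.
\end{proof}

\emph{The case $(d_1,d_2)=(2,3)$.} Here $f_2=\bar\varphi^2/t$ for some $\varphi\in\cO$. Take $A=T$ and $Z=T-c$, where $y^2=-\varrho$ and $c=(y+2\varphi)^2$. Then $v(c)=1$ and
$$Z\,(T+\varrho)=\bigl(T-y(y+2\varphi)\bigr)^2-4\varphi^2T.$$
Lemma 3 applies with $\bar E=f_2$.

\medskip
\emph{The case $d_1=4$.} Here $f_2=\bar\varphi^2/t^7$ for some $\varphi\in\cO[T]$. Let $a\in\m$ be a parameter and let $\mu^2=-a$. If $d_2=8$, then $\varphi(0)$ is a unit. If $d_2=7$, then $\bar\varphi(0)=0$, and we choose $\varphi(0)=\mu$. Put
\begin{gather*}
U=T+a,\qquad A=TU,\qquad W=AU^2+\varrho U,\\
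Q=A(\lambda+\mu U),\qquad J=\varrho-aA+2\lambda\mu T,\\
Z=W+2\varphi Q+\varphi^2J .
\end{gather*}
We have $A(A^2+\varrho T)=T^2W$. The identities
$$W(\varrho-aA)=\varrho A^2-aA^2U^2-4U,\qquad TW=A^2U+\varrho A$$
give $WJ=Q^2-4U+2\lambda\mu\varrho A$. Therefore
$$ZW=(W+\varphi Q)^2-\varphi^2(4U-2\lambda\mu\varrho A).$$
Both $Z$ and $W+\varphi Q$ reduce to $t^4$, and $v(2\lambda\mu\varrho)>2$. So Lemma 3 applies with $\bar E=f_2$, for every value of $a$. If $d_2=7$, then $Z(0)=\varrho a+\mu^2\varrho=0$, and $0$ is also a root of $F$.

\medskip
In all cases $FZ$ has at most $d_2$ distinct zeros in $\m$. By the different criterion it has exactly $d_2$, and $Y^4=FZ^2$ lifts $\alpha$. In particular the roots of $F$ are simple, and the non-zero roots of $Z$ in $\m$ are simple and are not roots of $F$.

We shall need to locate these points when $d_1=4$. We have
$$F=T\bigl(T(T+a)^2+4\bigr).$$
If $v(a)<\frac23$, the Newton polygon shows that $F$ has roots $r_1\approx4/a^2$ and $r_2\approx a$. Let $I$ be the ideal $(\m,T)$ of $\cO[T]$. Expanding $Z$ gives
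\begin{align}
Z&\equiv T^4+\varphi(0)^2(aT^2+a^2T+2)&&\bmod I\cdot(2,aT^2,a^2T)&&\text{if }d_2=8,\label{Z8}\\
Z/T&\equiv T^3+aT^2+2&&\bmod I\cdot(2,aT^2)&&\text{if }d_2=7,\label{Z7}\\
Z'&\equiv aT^2+a^2\varphi^2+a^3+2&&\bmod2\m.\label{Zp}
\end{align}

\subsubsection{Double covers with prescribed branch points}

Let $x_0,\dots,x_N\in\m$ be distinct, with square roots $y_0,\dots,y_N$. Let $\delta_j$ be the divided difference, at the nodes $x_0,\dots,x_j$, of the values $2y_0,\dots,2y_j$.

\begin{lemma}
Suppose that $\delta_j\in\m$ for $j<N$ and that $\delta_N$ is a unit. For every $\theta\in1+T\cO[T]$ there is $H\in\cO[T]$ with exactly $2N$ zeros in $\m$, all simple and including $x_0,\dots,x_N$, such that $Y^2=H$ reduces to
$$w^2+w=\bar\delta_N^{-2}\,\bar\theta^2\,t^{1-2N}.$$
\end{lemma}

\begin{proof}
Let $P$ be the polynomial of degree at most $N$ with $P(x_j)=2y_j\theta(x_j)$. By Leibniz's rule, its Newton coefficients are $\sum_{l\leq j}\delta_l\,\theta[x_l,\dots,x_j]$. The divided differences of $\theta$ are integral, so $P$ is integral and $\bar P=\bar\delta_Nt^N$. Take $H=P^2-4T\theta^2$. It vanishes at the $x_j$, has $2N$ zeros in $\m$, and gives the stated reduction. These zeros are simple by the different criterion.
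\end{proof}

Writing divided differences as quotients of determinants, we obtain for $j\geq1$
$$\delta_j=\pm\frac{2\sigma_j}{\prod_{l<m\leq j}(y_l+y_m)},$$
where $\sigma_j$ is a Schur polynomial in $y_0,\dots,y_j$:
$$\sigma_1=\sigma_2=1,\qquad\sigma_3=\sum_l y_l,\qquad\sigma_4=\sum_{l\neq m}y_l^2y_m+2\sum_{l<m<n}y_ly_my_n.$$
In all our applications $v(x_l-x_m)\leq2$. Since $y_l+y_m$ and $y_l-y_m$ differ by an element of $2\m$, this implies $(y_l+y_m)^2\approx x_l-x_m$. Hence
\begin{equation}\label{delta}
\delta_j^2\approx\frac{4\sigma_j^2}{V_j},\qquad V_j=\prod_{l<m\leq j}(x_l-x_m).
\end{equation}
In particular, $v(V_{N-1})<2$ implies $\delta_j\in\m$ for all $j<N$.

\subsection{Choice of the common branch points}

Put $N=d_3/2$. When $d_1=4$, we choose $x_0,\dots,x_N$ to consist of two roots of $F$ and $N-1$ non-zero roots of $Z$. For the type $(2,3,4)$ we take one root of $F$, the root of $Z$, and one free point. In each case we show that the choice can be made so that
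\begin{quote}
$(*)$\quad $v(V_{N-1})<2$, the element $\delta_N$ is a unit, and $\bar\delta_N$ takes infinitely many values as the parameter varies.
\end{quote}

\emph{Type $(2,3,4)$.} Take $0,c,x$, where $x$ is any element of valuation $\frac12$. Then $v(V_1)=1$, and $\delta_2^2\approx4/(cx^2)$ has arbitrary non-zero reduction.

\medskip
\emph{Types $(4,8,4)$ and $(4,7,4)$.} Take $v(a)=\frac13$. The reduction $\epsilon$ of $2/a^3$ is arbitrary in $k^*$. By \eqref{Z8} and \eqref{Z7}, $Z$ has a root $c$ such that the reduction $s$ of $c/a$ satisfies $s^2+s=\epsilon$, respectively $s^3+s^2=\epsilon$. Take $0,r_1,c$. Then $v(V_1)=\frac43$ and $\delta_2^2\approx4/(r_1c^2)$, so $\bar\delta_2^2=s^{-2}$.

\medskip
\emph{Type $(4,7,6)$.} Let $r$ be any element of valuation $\frac23$, and choose $a$ with $r(r+a)^2=-4$. Then $F(r)=0$ and $v(a)\geq\frac23$. Fix two distinct cube roots $\gamma_1,\gamma_2$ of $2$. By \eqref{Z7}, $Z$ has roots $c_1\approx\gamma_1$ and $c_2\approx\gamma_2$. Take $0,r,c_1,c_2$. Then $v(V_2)=\frac43$ and
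$$V_3\approx rc_1^2c_2^2(c_1-c_2),\qquad\sigma_3^2\approx c_1-c_2.$$
So $\delta_3^2\approx4/(r\gamma_1^2\gamma_2^2)$, which has arbitrary non-zero reduction.

\medskip
For the last two types take $v(a)=\frac12$. The reduction $\epsilon$ of $2/a^2$ is arbitrary in $k^*$. Put $\kappa=\bar\varphi(0)^2\neq0$, and choose $s\in k$ with
$$s(s+\kappa)=\kappa\epsilon.$$
By \eqref{Z8}, $Z(\sqrt a\,S)/a^2$ reduces to $S^4+\kappa S^2+\kappa\epsilon$. So the roots $c_1,\dots,c_4$ of $Z$ in $\m$ have valuation $\frac14$. We number them so that $c_1^2/a$ and $c_2^2/a$ reduce to $s$, while $c_3^2/a$ and $c_4^2/a$ reduce to $s+\kappa$.

\medskip
\emph{Type $(4,8,6)$.} Take $0,r_1,c_1,c_3$. Then $v(V_2)=\frac32$. As in the previous case $\delta_3^2\approx4/(r_1c_1^2c_3^2)$, so $\bar\delta_3^2=1/(\kappa\epsilon)$.

\medskip
\emph{Type $(4,8,8)$.} Take $0,r_2,c_1,c_3,c_2$. Then $v(V_3)=\frac74$. Put
$$\Gamma=(c_1-c_2)(c_1-c_3)(c_2-c_3).$$
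The quotient $Z/\prod(T-c_j)$ reduces to $1$, and $c_2-c_3\approx c_1-c_4$. Thus $\Gamma\approx Z'(c_1)$, and \eqref{Zp} gives
$$\overline{\Gamma/a^2}=s+\kappa+\epsilon=\frac{(s+\kappa)^2}{\kappa}\neq0.$$
Next we have $V_4\approx a\,c_1^4c_3^2\,\Gamma$, and
$$\sigma_4^2\equiv\sum_{l\neq m}x_l^2x_m\equiv\Gamma+ac_3^2\pmod{2\m}.$$
It follows that
$$\overline{V_4/a^6}=\frac{s^2(s+\kappa)^3}{\kappa},\qquad\overline{\sigma_4^2/a^2}=(s+\kappa+\epsilon)+(s+\kappa)=\epsilon.$$
By \eqref{delta},
$$\bar\delta_4^2=\frac{\kappa\epsilon^3}{s^2(s+\kappa)^3}=\frac{s}{\kappa^2}.$$
This proves $(*)$ for all six types.

\subsection{End of the proof of Theorem 2.b}

We now prove Proposition 2. Write $f_3=\gamma_0\bar\theta^2t^{1-2N}$ with $\theta(0)=1$. Keep $\alpha$ and $\theta$ fixed, and replace $\gamma_0$ by a variable $\gamma$. The conductors of all characters are unchanged for $\gamma$ in an open subset $\Omega$ of the affine line containing $\gamma_0$.

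By $(*)$, infinitely many $\gamma\in\Omega$ are of the form $\bar\delta_N^{-2}$. For such a $\gamma$, take $H$ from Lemma 4 and consider the extension
$$Y_1^4=FZ^2,\qquad Y_2^2=H.$$
It has the required reduction, and $b(\chi)=d(\chi)$ for $\chi=\pm\alpha,2\alpha,\beta$.

The character $\beta+2\alpha$ corresponds to $Y^2=FH$. Since $F$ and $H$ have at least $d_1/2$ common roots,
$$b(\beta+2\alpha)\leq d_3=d(\beta+2\alpha).$$
The characters $\pm(\alpha+\beta)$ correspond to $Y^4=FZ^2H^2$. Let $q$ be the number of non-zero roots of $Z$ among the $x_j$. These $q$ points are not branch points of this cover, so
$$b(\alpha+\beta)\leq d_2+d_3-\frac{d_1}2-2q.$$
For $d_1=4$ we have $q=d_3/2-1$, and the bound is $d_2$. For the type $(2,3,4)$ we have $q=1$, and the bound is $4$. In both cases it equals $d(\alpha+\beta)$.

By the different criterion, the action lifts for infinitely many $\gamma\in\Omega$. By Lemma 1.a it lifts for all $\gamma\in\Omega$, and in particular for $\gamma_0$. This proves Proposition 2, and hence Theorem 2.b. \qed

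\section{The case $(\Z/2\Z)^n$ with $n\geq4$}

We return to the notation of Section 3.3. If an action lifts, so does its quotient defined by $\chi_1,\dots,\chi_4$. It therefore suffices to prove Theorem 2.c for $n=4$. We may assume (B), since otherwise no action of the type lifts. Thus $4\mid N_1$ and $2\mid N_2$. Let $\eta$ be the column vector $(\eta_1,\dots,\eta_4)$; powers of vectors are taken coordinatewise.

\begin{Prop}
Put $L=N_1+N_2+2N_3+4N_4$. If the action lifts, then $\det(\eta',\eta,\eta^2,\eta^4)$ has a pole of order at most $L-N_1/2$ at $t=0$.
\end{Prop}

\begin{proof}
Take polynomials $h_g$ as in $(C_e)$, and let $h=\prod_gh_g$, of degree $B$. Summing over the characters gives $8B=d_1+2d_2+4d_3+8d_4$, that is, $2B=L-N_1/2$.

Let $\xi$ be the vector with coordinates $\pi^{-e/2}h_{\chi_i}'/h_{\chi_i}$. Let $\partial_2$ be the second Hasse derivative, and put
$$\Phi=\det(\partial_2\xi,\xi,\xi^2,\xi^4).$$
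The poles of $\xi$ are simple, with residues in $\pi^{-e/2}\F_2^4$. Applying a matrix of $\mathrm{GL}_4(\F_2)$ to $\xi$ does not change $\Phi$. So, at a given pole, we may assume that only the first coordinate of $\xi$ is singular. The entries of the first row then have poles of orders $3,1,2,4$, and the other rows are regular. Hence $h^4\Phi$ is a polynomial.

The operator $\partial_2$ preserves the Gauss valuation ring and commutes with reduction. Also $\bar\xi=\eta^2$ and $\partial_2(\eta^2)=(\eta')^2$. So the polynomial $h^4\Phi$ is integral and reduces to $t^{4B}\det(\eta',\eta,\eta^2,\eta^4)^2$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem 2.c]
By Proposition 3, a liftable action satisfies $N_1/4$ equations: the coefficient of $t^{2l-L}$ in the determinant vanishes for $0\leq l<N_1/4$. For $l$ in the same range, let $a_l$ be the coefficient of $t^{2l+1-N_1}$ in $\eta_1$. Fix all the other coefficients of $\eta$; the type does not depend on the $a_l$.

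The Moore determinant $\Delta=\Delta(\eta_2,\eta_3,\eta_4)$ has a pole of even order $N_2+2N_3+4N_4$. Expansion along the first row gives
$$\det(\eta',\eta,\eta^2,\eta^4)=(\eta_1\Delta)'+C_1\eta_1^2+C_2\eta_1^4,$$
where $C_1,C_2$ do not depend on $\eta_1$. Its partial derivative with respect to $a_l$ is $t^{2l-N_1}(t\Delta)'$, which has a pole of order exactly $L-2l$.

The Jacobian matrix of our equations with respect to the $a_l$ is therefore triangular and invertible. So the equations have finitely many solutions $(a_l)$, and they define a closed set of codimension at least $N_1/4=d_1/8$.
\end{proof}

\begin{Remark}
Let $c_1,\dots,c_4\in k$ be $\F_2$-independent, and consider
$$w_1^2+w_1=c_1t^{-7}+t^{-5},\qquad w_i^2+w_i=c_it^{-7}\quad(i=2,3,4).$$
This action has type $(8,8,8,8)$ and satisfies (B). The determinant has a pole of order $32$, whereas Proposition 3 allows at most $30$. So the action does not lift.
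\end{Remark}

\section{The other abelian groups: end of the proof of Theorem 1}

If $G$ is cyclic, all actions lift by \cite{OW,Pop}. If $G$ is non-cyclic of order at most $8$, then (B) suffices, by Theorem 2.a and Section 5. Now let $p$ be arbitrary, and let
$$G=\prod_{j=1}^r\Z/p^{a_j}\Z,\qquad a=a_1\geq b=a_2\geq\dots\geq a_r\geq1,\qquad r\geq2,\qquad|G|>8.$$
By Lemma 1.b, it suffices to find a family satisfying (B) with $D\geq B$.

Let $M$ be a large and sufficiently divisible integer. For the $j$-th factor, take the Witt vectors $(f_{j,1},\dots,f_{j,a_j})$ with $f_{j,i}$ standard of degree $Mp^{i-1}-1$. For each $i$, require the leading coefficients of the $f_{j,i}$ to be $\F_p$-independent. Every character of order $p^i>1$ then has conductor $Mp^{i-1}$. Counting coefficients gives
$$D=\frac Mp\sum_{j=1}^r(p^{a_j}-1).$$

Define positive numbers $w_0,w_1,\dots$ by their partial sums $S_i=w_0+\dots+w_{i-1}$:
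$$S_1=\frac p{p-1},\qquad S_i=p^{i-1}+p^{i-2}\quad(i\geq2).$$
The numbers $\phi_i=\sum_{l<i}w_l(1-p^{l-i})$ satisfy $\phi_0=0$ and $p\phi_i-\phi_{i-1}=(p-1)S_i$. Hence $\phi_i=p^{i-1}$ for $i\geq1$.

For each $0\leq l<a$, take every non-zero element of $p^lG$ with multiplicity $Mw_l/|p^lG|$. A character of order $p^i$ is non-zero on exactly $M\phi_i$ terms of the resulting family. So (B) holds, with $B=M\sum_{l<a}w_l(1-|p^lG|^{-1})$. Using $\phi_a=p^{a-1}$, and $|p^lG|=p^{a-l}$ for $l\geq b$, we obtain
\begin{equation}\label{DB}
\frac{D-B}M=\frac1p\Bigl(\sum_{j\geq2}(p^{a_j}-1)-1\Bigr)-\sum_{l<b}w_l\Bigl(p^{l-a}-\frac1{|p^lG|}\Bigr).
\end{equation}

Suppose $b\geq2$. The first term of \eqref{DB} is at least $(p^b-2)/p\geq p^{b-2}$. The sum subtracted from it is less than $\sum_{l<b}w_lp^{l-b}=S_b-\phi_b=p^{b-2}$. So $D>B$.

Suppose $b=1$. Then \eqref{DB} equals
$$\frac{(r-1)(p-1)-1}p-\frac{p^{1-a}(1-p^{1-r})}{p-1}.$$
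For $p$ odd and $r=2$ this is $(p-2)/p-p^{-a}\geq0$. For $p$ odd and $r\geq3$ it is greater than $1-\frac12$. For $p=2$ it is positive if $r\geq4$, or if $r=3$ and $a\geq2$.

There remains $G=\Z/2^a\Z\times\Z/2\Z$ with $a\geq3$, where \eqref{DB} equals $-2^{-a}$. We modify the family by giving $f_{2,1}$ degree $3M/2-1$. This raises by $M/2$ the conductors of the two quadratic characters which are non-zero on $(0,1)$, and changes no other conductor. Condition (B) still holds: in the term $l=1$, whose weight is $w_1=1$, replace $2G$ by the subgroup generated by $2G$ and $(0,1)$. Now $D/M$ increases by $\frac14$ and $B/M$ by $2^{-a}$, so
$$\frac{D-B}M=\frac14-2^{1-a}\geq0.$$
This completes the proof of Theorem 1. \qed

\begin{Remark}
For $M$ sufficiently divisible, the families $(g_b)$ above generate $G$ and have sum zero. They are therefore the branch data of $G$-covers of $\PP^1$ in characteristic zero, and the KGB obstruction of \cite{CGH} vanishes for these actions. Hence Theorem 1 remains true when (B) is replaced by the vanishing of the KGB obstruction.
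\end{Remark}

\end{document}
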